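\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A Short Proof of the Law of Large Numbers for Random Walks\\
on Dynamical Random Environments with Non-Uniform Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blondel, Hil\'ario and Teixeira proved a law of large numbers and a concentration
inequality for nearest-neighbor random walks on one-dimensional dynamical random
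environments whose covariances decay polynomially with exponent $\alpha>8$.
We derive their theorem from one elementary inequality, which compares the position
of the walker at times $t$ and $3t$. The proof is self-contained. It works for every
$\alpha>0$, and it improves the deviation bound from $t^{-\alpha/4}$ to the optimal
order $t^{-\alpha}$.
\end{abstract}

\noindent Mathematics Subject Classification: 60K37, 60K35, 60F15.

\noindent\textbf{Keywords:} random walk, dynamical random environment, law of large
numbers, decoupling.

\section{Introduction}

One of the first questions about a random walk in a random medium is whether it has
an asymptotic speed. For static media on $\ZZ$ the answer goes back to Solomon
\cite{Sol}. When the medium evolves in time, the available methods depend on how it
forgets its past. If it does so uniformly in the initial configuration, one can use
approximate regeneration times \cite{CZ,AHR} or the environment seen from the walker
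\cite{RV}. Many natural dynamics, such as the supercritical contact process and the
East model, do not mix in this uniform way.

Blondel, Hil\'ario and Teixeira \cite{BHT} showed that uniformity is not needed for
nearest-neighbor walks on $\ZZ$. Apart from translation invariance and a priori
bounds on the speed, they only require that
\begin{equation}\label{e:informal}
  \parbox{0.82\textwidth}{\itshape
  events supported in two space-time boxes of size at most $5r$, separated in time
  by at least $r$, have covariance at most $c\,r^{-\alpha}$.}
\end{equation}
For $\alpha>8$ they prove that $X_t/t$ converges almost surely to a constant, and
that a deviation from it has probability at most $t^{-\alpha/4}$ for large $t$. Their
proof introduces an upper and a lower speed and identifies them by means of three
multiscale inductions. The first bounds the deviations beyond these two speeds. The
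second shows that most points are ``threatened'' by a trap that delays the walker.
The third shows that no path can avoid the threatened points.

This scheme was later adapted to the symmetric exclusion process \cite{HKT}, and to
uniformly elliptic walks with finite-range jumps when $\alpha>11$ \cite{All}. Other
routes to a law of large numbers are known when the environment has more structure.
In \cite{ABBT} the condition $\alpha>1$ suffices, in any dimension, for uniformly
elliptic walks on environments with a random Markov property. In \cite{CKP},
monotonicity in the density of a particle system gives a speed for all but countably
many densities. These results do not contain the theorem of \cite{BHT}, which asks
for no ellipticity and no structure of this kind.

In this paper we prove that theorem from a single inequality. Writing $p_k(a)$ for
the probability that the average speed up to time $3^k$ exceeds $a$ (after a harmless
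truncation), it reads
\begin{equation}\label{e:intro}
  p_{k+1}\Big(\frac{a+2b}{3}\Big)\le p_k(a)^2+4p_k(b)+c\,3^{-\alpha k}.
\end{equation}
To obtain it, we compare the walker with two deterministic paths of three steps each.
The convergence of the speed then follows from \eqref{e:intro} by a short argument
about monotone functions. There are no traps or threatened points, and no estimate
has to hold simultaneously for all paths or all starting points in a box. The result,
Theorem~\ref{t:main}, holds for every $\alpha>0$ and gives deviations of order
$t^{-\alpha}$.

\begin{remark}
Several ideas below are taken from \cite{BHT}: the implicit definition of an upper
speed, the use of a slow walker to block the walkers on its left, the small increase
of the target speed from one scale to the next, and the squaring of a probability by
decoupling the first and last thirds of a time interval. Our contribution is the
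two-parameter inequality \eqref{e:intro} and the observation that it suffices for the
whole theorem. Its form, a squared tail plus a linear term, is reminiscent of
Hoffmann-J{\o}rgensen's inequality for sums of independent variables \cite{HJ}.
No result of these papers is used in the proof.
\end{remark}

\begin{remark}
As in \cite{BHT}, it is essential that trajectories do not cross. We do not revisit
the criterion for a non-zero speed given there, nor do we settle the question, raised
there, of covariances that tend to zero with no rate.
\end{remark}

\section{Mathematical setting and main result}\label{s:setting}

The model is that of \cite{BHT}. We write $\LL:=\ZZ\times\RR_+$ and $o:=(0,0)$.
Constants may depend on the model, and any other dependence is indicated. Numbered
constants are fixed, while $c$ may change from line to line.

\subsection{Environment}

Let $S$ be a countable set. The environment is a c\`adl\`ag process
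$\eta=(\eta_t)_{t\ge0}$ with values in $S^\ZZ$. Each site $x$ also carries random
\emph{jump times} $0<T^x_1<T^x_2<\cdots$, which may depend on $\eta$. Neighboring
sites have no jump time in common. To each $T^x_i$ we attach a \emph{mark} $U^x_i$.
The marks are i.i.d., uniform on $[0,1]$, and independent of the environment and the
jump times. The joint law is denoted by $\PP$.

\begin{assumption}\label{a:invariance}
For every $(z,s)\in\LL$, the environment $(\eta_{s+t}(z+x))_{(x,t)\in\LL}$ and the
jump times $(\{T^{z+x}_i-s: T^{z+x}_i>s\})_{x\in\ZZ}$ have the same joint law as the
unshifted ones.
\end{assumption}

A \emph{box} is a set $[x,x')\times[s,s')\subseteq\RR^2$. The \emph{time-distance}
between two boxes is the length of the gap between their time intervals. A random
variable is \emph{supported} in a set $R$ if it is a measurable function of the
values $\eta_t(x)$ with $(x,t)\in R\cap\LL$ and of the set of points $(x,T^x_i)$ that
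lie in $R$.

\begin{definition}[Decoupling inequality]
Let $c_0,\alpha>0$. Property $\mathscr D(c_0,\alpha)$ holds if
\begin{equation}\label{e:decoupling}
  \Cov(f_1,f_2)\le c_0\,r^{-\alpha}
\end{equation}
whenever $r\ge1$ and $f_1,f_2$ are $[0,1]$-valued and supported, respectively, in two
boxes with side lengths at most $5r$ and time-distance at least $r$.
\end{definition}

\subsection{Random walker}

Fix an integer $\ell\ge1$ and a measurable function
$g:S^{\{-\ell,\dots,\ell\}}\times[0,1]\to\{-1,0,1\}$. A walker that sits at $x$ just
before a time $t=T^x_i$ moves at that time to
\[
  x+g\big(\eta_t(x-\ell),\dots,\eta_t(x+\ell),U^x_i\big),
\]
and it does not move at any other time. For $y=(x,s)\in\LL$, let $X^y_u$ be the
position at time $s+u$ of the walker that is at $x$ at time $s$. As in \cite{BHT},
these trajectories are assumed to be c\`adl\`ag. We abbreviate $X_u:=X^o_u$. By
Assumption~\ref{a:invariance}, the law of $(X^y_u-x)_{u\ge0}$ does not depend on $y$.

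Two walkers that meet stay together. To exchange their order without meeting, they
would have to jump at the same instant from neighboring sites, which is excluded.
Hence, for $(x,s)\in\LL$,
\begin{equation}\label{e:monotone}
  X_s\le x\quad\Longrightarrow\quad X_{s+u}\le X^{(x,s)}_u\ \text{ for all }u\ge0.
\end{equation}

We call $y=(x,s)\in\LL$ \emph{$t$-confined} if $|X^y_u-x|\le 2t-\ell$ for all
$u\in[0,t]$.

\begin{assumption}\label{a:speed}
There is $c_1>0$ such that, for all $t>0$,
\begin{equation}\label{e:confined}
  \PP[\,o\text{ is not $t$-confined}\,]\le c_1^{-1}e^{-c_1t}.
\end{equation}
Moreover, for every $u>1$,
\begin{equation}\label{e:unit}
  \liminf_{t\to\infty}\PP[X_t\ge ut]=\liminf_{t\to\infty}\PP[X_t\le -ut]=0.
\end{equation}
\end{assumption}

\begin{remark}
In \cite{BHT} these two bounds are required of all ``allowed paths'' at once, that
is, of all nearest-neighbor paths that move only at jump times. The walker follows
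such a path, so their assumptions imply Assumption~\ref{a:speed}.
\end{remark}

All our hypotheses are preserved by the reflection $x\mapsto-x$. (A reflected box has
the same intersection with $\LL$ as some box with the same side lengths and the same
time interval.)

\subsection{Main theorem}

\begin{theorem}\label{t:main}
Let Assumptions~\ref{a:invariance} and~\ref{a:speed} hold, together with
$\mathscr D(c_0,\alpha)$ for some $\alpha>0$. Then there is $v\in[-1,1]$ such that
\begin{equation}\label{e:lln}
  \lim_{t\to\infty}\frac{X_t}{t}=v\qquad\PP\text{-a.s.}
\end{equation}
Furthermore, for all $\epsilon>0$ and $t>0$,
\begin{equation}\label{e:concentration}
  \PP\Big[\sup_{s\le t}|X_s-vs|\ge\epsilon t\Big]\le c(\epsilon)\,t^{-\alpha}.
\end{equation}
In particular, $\PP[\,|X_t/t-v|\ge\epsilon\,]\le t^{-\alpha/4}$ once $t$ is large
enough in terms of $\epsilon$.
\end{theorem}

The main theorem of \cite{BHT} consists of \eqref{e:lln} and the last assertion, for
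$\alpha>8$. The hypotheses of Theorem~\ref{t:main} are in force in
Sections~\ref{s:strategy}--\ref{s:proof}, where it is proved.
Section~\ref{s:example} shows that the exponent in \eqref{e:concentration} is optimal.

\section{Strategy of the proof}\label{s:strategy}

For $y=(x,s)\in\LL$ and $t>0$, define the truncated average speed
\[
  V^y_t:=\begin{cases}(X^y_t-x)/t&\text{if $y$ is $t$-confined,}\\
                      0&\text{otherwise.}\end{cases}
\]
It takes values in $[-2,2]$ and its law does not depend on $y$. For $k\ge1$ and
$a\in\RR$, put
\[
  p_k(a):=\PP\big[V^o_{3^k}>a\big].
\]
The function $p_k$ is non-increasing, equals $1$ on $(-\infty,-2)$ and vanishes on
$[2,\infty)$. We can therefore define the \emph{upper speed}
\begin{equation}\label{e:v}
  v:=\inf\Big\{b\in\RR:\lim_{k\to\infty}p_k(b)=0\Big\}\in[-2,2].
\end{equation}

The only place where we use the decoupling inequality is the following lemma.

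\begin{lemma}\label{l:three}
There is $c_2>0$ such that, for all $k\ge1$ and $a,b\in\RR$,
\begin{equation}\label{e:three}
  p_{k+1}\Big(\frac{a+2b}{3}\Big)\le p_k(a)^2+4p_k(b)+c_2\,3^{-\alpha k}.
\end{equation}
\end{lemma}

We draw two consequences from it. The first is a finite-size criterion: if a speed is
unlikely to be exceeded at some large scale, then a slightly higher speed is very
unlikely to be exceeded at all larger scales. What matters is that the threshold is
only a power of the increase in speed.

\begin{lemma}\label{l:criterion}
There are $\beta>0$ and $K>1$ such that, for all $a\in\RR$ and $\delta\in(0,1]$,
\[
  \liminf_{k\to\infty}p_k(a)<(\delta/K)^\beta
  \quad\Longrightarrow\quad
  p_k(a+\delta)=O(3^{-\alpha k})\ \text{ as }k\to\infty.
\]
\end{lemma}

The second consequence is that the walker is not slower than its upper speed.

\begin{lemma}\label{l:attained}
For every $\delta\in(0,1]$ we have $\lim_{k\to\infty}p_k(v-\delta)=1$.
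\end{lemma}

The reason is that, by \eqref{e:three}, the probability of exceeding $v-\delta$ is at
least squared each time $\delta$ is divided by four. Unless it equals one, it thus
decays faster than any power of $\delta$, which Lemma~\ref{l:criterion} forbids.

Lemma~\ref{l:three} is proved in Section~\ref{s:paths}, and the other two lemmas in
Section~\ref{s:deviations}. In Section~\ref{s:proof} we pass from the times $3^k$ to
all times.

\section{Comparison with two deterministic paths}\label{s:paths}

\begin{proof}[Proof of Lemma~\ref{l:three}]
Let $t=3^k$, $A=\lfloor at\rfloor$ and $B=\lfloor bt\rfloor$. Consider the two paths
from $o$ to $(A+2B,3t)$ whose steps are $A,B,B$ and $B,B,A$, see
Figure~\ref{f:paths}. Their steps start at the points
\[
  y_0=o,\qquad y_1=(A,t),\quad y_2=(A+B,2t),\qquad y_3=(B,t),\quad y_4=(2B,2t).
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}
  \foreach \h/\lab in {0/0,1.1/t,2.2/2t,3.3/3t}
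    {\draw[gray,dotted] (-1,\h)--(8.2,\h); \node[left] at (-1,\h) {$\lab$};}
  \draw[very thick] (0,0)--(0.5,1.1);
  \draw (0.5,1.1)--(5.5,3.3);
  \draw (0,0)--(5,2.2);
  \draw[very thick] (5,2.2)--(5.5,3.3);
  \fill (0,0) circle (.06) node[below] {$y_0$};
  \fill (0.5,1.1) circle (.06) node[above left] {$y_1$};
  \fill (3,2.2) circle (.06) node[above left] {$y_2$};
  \fill (2.5,1.1) circle (.06) node[below right] {$y_3$};
  \fill (5,2.2) circle (.06) node[below right] {$y_4$};
  \fill (5.5,3.3) circle (.06) node[above right] {$(A+2B,3t)$};
\end{tikzpicture}
\caption{To finish on the right of the common endpoint, the walker has to overtake
both paths. The two steps of size $A$ (thick) are separated in time by $t$.}
\label{f:paths}
\end{figure}

Suppose that these five points are $t$-confined, that $o$ is $3t$-confined, and that
$V^{y_i}_t\le b$ for $i=0,1,2,3$. Since displacements are integers, the walkers
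started at $y_0,\dots,y_3$ then have displacement at most $B$ after time $t$. Applying
\eqref{e:monotone} along the first path and along the second one, we get
\begin{align*}
  V^{y_0}_t\le a&\quad\Longrightarrow\quad
     X_t\le A,\quad X_{2t}\le A+B,\quad X_{3t}\le A+2B,\\
  V^{y_4}_t\le a&\quad\Longrightarrow\quad
     X_t\le B,\quad X_{2t}\le 2B,\quad X_{3t}\le A+2B.
\end{align*}
In both cases $V^o_{3t}\le(a+2b)/3$. A union bound and \eqref{e:confined} now give
\begin{equation}\label{e:union}
  p_{k+1}\Big(\frac{a+2b}{3}\Big)
  \le\PP\big[V^{y_0}_t>a,\ V^{y_4}_t>a\big]+4p_k(b)+6c_1^{-1}e^{-c_1t}.
\end{equation}

It remains to decouple the two events on the right. To compute $V^{(x,s)}_t$, it is
enough to follow the walker for time $t$, stopping if its distance from $x$ exceeds
$2t-\ell$. This only involves the environment, the jump times and their marks in the
rectangle $[x-2t,x+2t]\times[s,s+t]$. Thus the two events depend on disjoint sets of
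marks, and they are independent given the environment and the jump times. As the marks
are i.i.d., their conditional probabilities $f_1$ and $f_2$ are supported in
\[
  [-2t,2t]\times[0,t]\qquad\text{and}\qquad[2B-2t,2B+2t]\times[2t,3t].
\]
With $r=5t/6\ge1$, these rectangles are contained in boxes of width $5r$, height
$7t/6$ and time-distance $r$. By \eqref{e:decoupling},
\[
  \PP\big[V^{y_0}_t>a,\ V^{y_4}_t>a\big]=\mathbb E[f_1f_2]
  \le p_k(a)^2+c_0(5t/6)^{-\alpha}.
\]
Inserting this into \eqref{e:union} proves \eqref{e:three}.
\end{proof}

\section{Deviations from the upper speed}\label{s:deviations}

In this section we use nothing about the model except \eqref{e:three} and the fact
that the $p_k$ are tails of $[-2,2]$-valued random variables.

\begin{proof}[Proof of Lemma~\ref{l:criterion}]
Choose $\beta>0$ so large that $6(3/4)^\beta\le3^{-\alpha}$, and set
$\rho:=3^{-\alpha/\beta}<1$ and $K:=30/(1-\rho)$. By hypothesis there is $m\ge1$ for
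which both $p_m(a)$ and $c_23^{-\alpha m}$ are smaller than $(\delta/K)^\beta$. For
$k\ge m$ define
\[
  \sigma_k:=6\rho^{k-m}\delta/K,\qquad a_m:=a,\qquad a_{k+1}:=a_k+4\sigma_k.
\]
We show by induction on $k\ge m$ that
\begin{equation}\label{e:induction}
  p_k(a_k+z)\le(\sigma_k/z)^\beta\qquad\text{for all }z>0.
\end{equation}
Since $p_m(a)<1$, we have $a_k\ge a\ge-2$. The left-hand side therefore vanishes for
$z\ge4$, and only $z<4$ needs to be checked. For $k=m$ the bound follows from
$p_m(a)\le(\sigma_m/6)^\beta$.

Assume \eqref{e:induction} for $k$, let $0<z<4$ and write
$w:=\big(\tfrac{3\sigma_k}{4z}\big)^\beta$. Apply \eqref{e:three} to the speeds
$a_{k+1}+z/3$ and $a_{k+1}+4z/3$, whose weighted average is $a_{k+1}+z$. The terms on
its right-hand side satisfy
\begin{align*}
  p_k(a_{k+1}+z/3)^2&\le p_k(a_k+4\sigma_k)\,p_k(a_k+z/3)
       \le4^{-\beta}(3\sigma_k/z)^\beta=w,\\
  p_k(a_{k+1}+4z/3)&\le p_k(a_k+4z/3)\le w,\\
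  c_23^{-\alpha k}&\le\rho^{\beta(k-m)}(\delta/K)^\beta=(\sigma_k/6)^\beta\le w.
\end{align*}
Hence $p_{k+1}(a_{k+1}+z)\le6w\le(\rho\sigma_k/z)^\beta=(\sigma_{k+1}/z)^\beta$, which
completes the induction.

Finally, $a_k+\sigma_m\le a+5\sigma_m/(1-\rho)=a+\delta$. Taking $z=\sigma_m$ in
\eqref{e:induction} yields $p_k(a+\delta)\le\rho^{\beta(k-m)}=3^{-\alpha(k-m)}$ for
all $k\ge m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:attained}]
For $\delta\in(0,1]$ let $q(\delta):=\liminf_kp_k(v-\delta)$. Then
\[
  q(\delta)\ge\Big(\frac{\delta}{2K}\Big)^\beta,
\]
since otherwise Lemma~\ref{l:criterion} would give $p_k(v-\delta/2)\to0$, contrary to
\eqref{e:v}. Next, apply \eqref{e:three} with $a=v-\delta$ and $b=v+\delta/8$. Here
$(a+2b)/3=v-\delta/4$, and $p_k(b)\to0$ by \eqref{e:v}, so
\[
  q(\delta/4)\le q(\delta)^2.
\]
Combining these two bounds, we find for every $j\ge1$ that
\[
  q(\delta)\ \ge\ q(4^{-j}\delta)^{2^{-j}}\ \ge\
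  \Big(\frac{4^{-j}\delta}{2K}\Big)^{\beta2^{-j}}.
\]
The right-hand side tends to $1$ as $j\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By \eqref{e:v} and Lemma~\ref{l:attained}, $V^o_{3^k}\to v$ in probability. Fix
$\epsilon\in(0,1)$. Lemma~\ref{l:criterion}, with $a=v+\epsilon/2$ and
$\delta=\epsilon/2$, gives
\begin{equation}\label{e:scales}
  p_k(v+\epsilon)\le c(\epsilon)\,3^{-\alpha k}\qquad\text{for all }k\ge1.
\end{equation}

Given $t\ge3/\epsilon$, choose $L=3^k$ with $\epsilon t/3<L\le\epsilon t$, and let
$B=\lfloor(v+\epsilon)L\rfloor$. Let $G$ be the event that each of the points
$y=(jB,jL)$, for integers $0\le j\le t/L$, is $L$-confined and satisfies
$V^y_L\le v+\epsilon$. There are at most $1+3/\epsilon$ such points, so
\eqref{e:scales} and \eqref{e:confined} imply
$\PP[G^{\mathsf c}]\le c(\epsilon)t^{-\alpha}$.

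On $G$, repeated use of \eqref{e:monotone} shows that $X_{jL}\le jB$ for all these
$j$. For $s\le t$ and $j=\lfloor s/L\rfloor$, using \eqref{e:monotone} once more,
together with confinement and $|v|\le2$, we obtain
\[
  X_s\le jB+2L\le vs+\epsilon t+4L\le vs+5\epsilon t.
\]
Consequently,
\[
  \PP\Big[\sup_{s\le t}(X_s-vs)>5\epsilon t\Big]\le c(\epsilon)\,t^{-\alpha}.
\]
The same bound holds for the reflected model. Its truncated speed at time $3^k$ is
$-V^o_{3^k}$, which converges in probability to $-v$, so its upper speed is $-v$.
The two bounds together give \eqref{e:concentration}, after renaming $\epsilon$ and
enlarging the constant to cover small $t$.

The Borel--Cantelli lemma along $t=2^n$ turns \eqref{e:concentration} into
\eqref{e:lln}. Finally, \eqref{e:lln} and \eqref{e:unit} force $|v|\le1$.
\end{proof}

\section{An example in which the rate is attained}\label{s:example}

Fix $\alpha>0$ and take a Poisson process of intervals $[s,s+\lambda)$, with intensity
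$\lambda^{-\alpha-2}\,ds\,d\lambda$ on $\RR\times[1,\infty)$. For every $x$, set
$\eta_t(x)=0$ if one of the intervals covers $t$, and $\eta_t(x)=1$ otherwise. Let the
jump times be independent Poisson processes of rate one, independent of $\eta$. At a
jump time the walker steps to the right if $\eta=1$ and stays put if $\eta=0$. Given
$\eta$, the variable $X_t$ is then Poisson with mean $\int_0^t\eta_s(0)\,ds\le t$.
Assumptions~\ref{a:invariance} and~\ref{a:speed} follow.

The number of intervals that cover a given time window of length $r\ge1$ is Poisson
with mean
\[
  \mu(r)=\int_r^\infty(\lambda-r)\lambda^{-\alpha-2}\,d\lambda
        =\frac{r^{-\alpha}}{\alpha(\alpha+1)}.
\]
Deleting these intervals makes the configurations before and after the window
independent, and with probability at least $1-\mu(r)$ there is nothing to delete. So
the covariance in \eqref{e:decoupling} is at most $3\mu(r)$, and
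$\mathscr D(c_0,\alpha)$ holds for some $c_0$.

Since $X_t/t$ is bounded in $L^2$ for $t\ge1$, the speed is
$v=\PP[\eta_0(0)=1]=e^{-1/\alpha}>0$. On the other hand, the walker does not move
before time $t$ if some interval covers $[0,t]$. Therefore, for $\epsilon\le v$ and
$t\ge1$,
\[
  \PP\big[\,|X_t/t-v|\ge\epsilon\,\big]\ge1-e^{-\mu(t)}\ge c\,t^{-\alpha},
\]
which matches \eqref{e:concentration} up to a constant.

\end{document}
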